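\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Norms that are smooth outside a small set}
\author{Claude}
\date{Autonomous unpublished manuscript}

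\begin{abstract}
We prove that, for every equivalent norm on a non-Asplund Banach space, the set of points of Fr\'echet non-differentiability contains a translate of every compact set. Hence a Banach space is Asplund if its norm is Fr\'echet differentiable outside a Haar null set, a Haar meagre set, or countably many hypersurfaces, or if some subspace of countable codimension has a Fr\'echet smooth norm. This solves a problem of Benyamini and Lindenstrauss. For spaces with the point of continuity property we obtain a removable singularities theorem for every order of smoothness: a norm that is $C^k$-smooth outside a closed set covered by countably many hypersurfaces yields a $C^k$-smooth renorming. In the opposite direction, $\ell_1$ has a norm that is Fr\'echet differentiable outside an angle-small set, every separable Banach space has a dense Baire subspace with a $C^\infty$-smooth norm, and the James tree space has a norm whose restriction to every closed subspace is generically Fr\'echet differentiable.
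\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A single smooth norm puts severe restrictions on a Banach space $X$. If the norm is Fr\'echet smooth, then $X$ is Asplund, \cite{EL}. If it is $C^2$-smooth, then $X$ contains $c_0$ or is super-reflexive with type $2$, \cite{FWZ}. An infinite-dimensional space with a $C^\infty$-smooth norm contains $c_0$ or some $\ell_{2m}$, \cite{De}, and it contains $c_0$ if its norm locally depends on finitely many coordinates (is LFC), \cite{PWZ}.

All these statements fail if smoothness is only required on a dense subspace, or on a dense open set. Normed spaces of countable dimension have smooth norms, \cite{V,H,DHR1}, and every Banach space has a norm that is Fr\'echet differentiable on a dense open set, \cite{Mo}. Dantas, H\'ajek, and Russo \cite{DHR} constructed $C^\infty$-smooth and LFC norms on the span of any fundamental biorthogonal system, and these norms keep both properties on a dense open subset of the completion. In \cite{DHR2} they found dense subspaces of $\ell_p(\Gamma)$ of maximal linear dimension with such norms. This leaves open how much smoothness the classical theorems really need. The following problem goes back to Benyamini and Lindenstrauss \cite[p.~96]{BL}; it is also recorded in \cite[Problem 148]{GMZ} and is one of the motivations of \cite{DHR}.

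\begin{problem}\label{Pb}
Assume that the norm of a Banach space $X$ is Fr\'echet differentiable outside a small set. Is $X$ Asplund? In particular, can a norm on $\ell_1$ be Fr\'echet differentiable outside countably many hyperplanes?
\end{problem}

We answer this question for the standard notions of smallness of differentiability theory. All the positive answers come from one geometric statement. Let us call a closed set $A$ \emph{thin} if there are finite sets of arbitrarily small diameter no translate of which is contained in $A$. Hyperplanes, Lipschitz hypersurfaces, and more generally graphs of continuous functions over hyperplanes are thin.

\begin{mainth}\label{A}
If a Banach space $X$ is not Asplund, then the set where its norm is not Fr\'echet differentiable contains a translate of every compact subset of $X$. Consequently, a Banach space is Asplund in each of the following cases:
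\begin{enumerate}[\upshape(i)]
\item its norm is Fr\'echet differentiable outside a Haar null or a Haar meagre set,
\item its norm is Fr\'echet differentiable outside countably many thin sets,
\item some subspace of countable codimension admits a Fr\'echet smooth norm.
\end{enumerate}
\end{mainth}

Thus there is no norm on $\ell_1$ as in Problem \ref{Pb}, and no dense hyperplane of $\ell_1$ has a Fr\'echet smooth norm. Clause (iii) is a structural consequence of first order smoothness for incomplete spaces, and it bounds the size of the subspaces that constructions such as those in \cite{DHR,DHR2} can produce. For separable spaces each of (i)--(iii) characterises, up to renorming, the separability of the dual. Renorming is needed in (i), since $\ell_2$ has a norm that is Fr\'echet differentiable almost nowhere, \cite{MM}.

The cases of Haar null sets and of hyperplanes also admit a short proof by convolution (Remark \ref{Rmk: convolution}). That argument needs a measure, and it gives no control on higher derivatives. Our second result covers every order of smoothness, for spaces with the point of continuity property (PCP). This class includes all spaces with the Radon--Nikod\'ym property, hence all reflexive spaces and all separable duals.

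\begin{mainth}\label{B}
Let $X$ be a Banach space with the PCP and $k\in\N\cup\{\infty,\omega\}$. Assume that the norm of $X$ is $C^k$-smooth (resp.~LFC) on an open set whose complement is covered by countably many thin sets. Then $X$ admits a $C^k$-smooth (resp.~LFC) norm.
\end{mainth}

The higher order structural theorems therefore extend to such norms (Corollary \ref{Cor}). We do not know whether Theorem \ref{B} holds without the PCP, or for all closed Haar null exceptional sets.

It remains to consider smallness in the sense of category. Preiss and Zaj\'\i\v{c}ek \cite{PZ} proved that, when $X^*$ is separable, every continuous convex function on $X$ is Fr\'echet differentiable outside an angle-small (in particular, $\sigma$-porous) set. Angle-smallness is thus a natural candidate in Problem \ref{Pb}, as is the notion of $\Gamma$-null set from \cite{LP}. It has also been asked (see \cite{HMZ,GMZ}) whether a separable space has separable dual when the restriction of its norm to every infinite-dimensional closed subspace has a point of Fr\'echet differentiability. None of these conditions is sufficient.

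\begin{mainth}\label{C}\leavevmode
\begin{enumerate}[\upshape(i)]
\item The space $\ell_1$ admits a norm that is Fr\'echet differentiable outside an angle-small set.
\item Every infinite-dimensional separable Banach space admits a norm that is $C^\infty$-smooth and LFC on an open set $U$, where the complement of $U$ is $\Gamma$-null and $U\cup\{0\}$ contains a dense Baire subspace.
\item The James tree space admits a norm whose restriction to every closed subspace $Z$ is Fr\'echet differentiable on a dense $G_\delta$ subset of $Z$.
\end{enumerate}
\end{mainth}

The common idea behind Theorems \ref{A} and \ref{B} is as follows. The classical proofs apply a variational principle to the norm and obtain one point of non-smoothness. We apply it to all convex combinations of translates of the norm, with continuous dependence on the weights. The Knaster--Kuratowski--Mazurkiewicz lemma then selects weights for which all the translates fail to be smooth at the same point. For Theorem \ref{A} the required principle is the parametric version of Ekeland's, due to Georgiev \cite{G} (also see \cite{DP}). For Theorem \ref{B} we prove a parametric form of the PCP (Theorem \ref{Th: PCP}).

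Section \ref{Sec: prelim} collects definitions and auxiliary results. Theorem \ref{A} is proved in Section \ref{Sec: main}, Theorem \ref{B} in Section \ref{Sec: higher}, and Theorem \ref{C} in Section \ref{Sec: examples}.

\section{Preliminary material}\label{Sec: prelim}
All spaces are real, all new norms are equivalent to the original one, and $B_X$ denotes the closed unit ball. A function is \emph{LFC} on an open set if, near each point, it factors through finitely many continuous functionals. Recall that $X$ is Asplund if and only if each of its separable subspaces has separable dual. We refer to \cite{BL,DGZ,HJ} for other standard facts.

\subsection{Small sets}
A Borel set $A\subseteq X$ is \emph{Haar null} if some Radon probability measure vanishes on all translates of $A$. In separable spaces, Gauss null (equivalently, Aronszajn null) sets are Haar null, \cite[Chapter 6]{BL}. A Borel set $A$ is \emph{Haar meagre} \cite{Da} if there are a non-empty compact metric space $L$ and a continuous $u\colon L\to X$ such that $u^{-1}(A+x)$ is meagre for every $x$. Both notions are extended to subsets of such Borel sets.

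We say that $A$ is \emph{negligible} if there is a compact set no translate of which is contained in $A$. Haar null sets are negligible (take a compact set of positive measure), and so are Haar meagre sets (take $u(L)$).

Let $(A_j)_{j\in\N}$ be thin sets. For all $n\in\N$ and $\delta>0$ there is a finite set $L_n\subseteq\delta B_X$ such that
\begin{equation}\label{eq: Ln}
\text{none of the sets $A_1,\dots,A_n$ contains a translate of $L_n$};
\end{equation}
indeed, it suffices to take the union of one suitable finite set for each $j\leq n$.

\begin{fact}\label{Fact: thin}
Assume that the finite sets $L_n$ satisfy \eqref{eq: Ln} and $\sum_n\max_{l\in L_n}\|l\|<\infty$. Then no translate of the compact set $C:=\{\sum_n l_n\colon l_n\in L_n\}$ is contained in $\bigcup_jA_j$. In particular, countable unions of thin sets are negligible.
\end{fact}
\begin{proof}
If $x+C\subseteq\bigcup_jA_j$, by Baire's theorem some $A_j$ contains a neighbourhood in $x+C$ of a point $y=x+\sum_n l_n$. For large $n\geq j$ this neighbourhood contains $y-l_n+L_n$, contrary to \eqref{eq: Ln}.
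\end{proof}

\begin{fact}\label{Fact: codim}
If $Y\neq\{0\}$ is a dense subspace of $X$ of finite or countable codimension, then the complement of $Y\setminus\{0\}$ is negligible.
\end{fact}
\begin{proof}
There are compact sets $C_n$ with $X=Y+\bigcup_nC_n$. Choose finite sets $Y_n\subseteq Y$ with $C_n\subseteq Y_n+\frac1nB_X$. The set
\[
K:=\{0\}\cup\bigcup_n\Big((Y_n-C_n)\cap\tfrac1nB_X\Big)
\]
is compact and each of its translates meets $Y$. If $y\in Y\setminus\{0\}$, each translate of $K\cup(K+y)$ meets $Y\setminus\{0\}$.
\end{proof}

\subsection{Smoothness of norms}
Let $\partial\|x\|$ be the subdifferential of the norm at $x$ and set
\[
\osc(x):=\inf_{r>0}\diam\bigcup_{\|y-x\|<r}\partial\|y\|.
\]
This function is upper semi-continuous. By \v{S}mulyan's lemma, it vanishes at every point of Fr\'echet differentiability. By the Hahn--Banach theorem, it does not increase when it is computed in a subspace.

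We shall build smooth norms by means of the following consequence of the Implicit Function theorem (\cite[Lemma 5.23]{HJ}, as formulated in \cite[Lemma 2.5]{DHR}).

\begin{lemma}\label{Lemma: implicit}
Let $D$ be a non-empty open, convex, symmetric subset of $X$ and let $\Phi\colon D\to\R$ be even, convex, continuous, and $C^k$-smooth (resp.~LFC), where $k\in\N\cup\{\infty,\omega\}$. If $a>\Phi(0)$ and $\{\Phi\leq a\}$ is bounded and closed in $X$, then the Minkowski functional of this set is a $C^k$-smooth (resp.~LFC) norm.
\end{lemma}

\subsection{Two tools from non-linear analysis}
For a compact metric space $K$, let $\mathcal P(K)$ be the set of Borel probability measures on $K$. It is compact and metrisable in the $w^*$ topology, and it is a simplex when $K$ is finite.

\begin{lemma}[Knaster--Kuratowski--Mazurkiewicz \cite{KKM}, Fan \cite{Fan}]\label{Lemma: KKM}
Let $(C_v)_{v\in K}$ be closed subsets of $\mathcal P(K)$. Assume that every finitely supported $\mu\in\mathcal P(K)$ belongs to $C_v$ for some $v$ in its support. Then $\bigcap_{v\in K}C_v\neq\emptyset$.
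\end{lemma}

For finite $K$ this is the classical statement, and the general case follows by compactness.

Let $T$ be a compact metric space. A \emph{continuous family} on $X$ is a family $(g_t)_{t\in T}$ of Lipschitz convex functions on $X$ such that $\sup_X|g_s-g_t|\to0$ as $s\to t$, for every $t$. The next lemma is a case of the parametric Ekeland principle \cite{G}; we include its short proof.

\begin{lemma}\label{Lemma: Ekeland}
Let $(g_t)_{t\in T}$ be a continuous family of functions that are bounded below on a Banach space $X$, and let $\gamma>0$. Then there is a continuous $z\colon T\to X$ such that
\[
g_t(z(t))\leq g_t(x)+\gamma\|x-z(t)\|\qquad(t\in T,\ x\in X).
\]
\end{lemma}
\begin{proof}
Given $\delta>0$ and $t_0\in T$, there is a point $x$ such that $g_t(x)<\inf g_t+\delta$ for all $t$ near $t_0$. By convexity, a partition of unity then gives a continuous map $y$ with $g_t(y(t))<\inf g_t+\delta$ on $T$. Hence, starting from $g^0_t:=g_t$, we can choose continuous maps $z_n$ and continuous families $(g^n_t)$ such that
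\[
g_t^n(z_n(t))<\inf g_t^n+8^{-n},\qquad g_t^{n+1}=g_t^n+\gamma2^{-n-1}\|\cdot-z_n(t)\|.
\]
Omitting $t$, we have
\[
\gamma2^{-n-1}\|z_{n+1}-z_n\|=g^{n+1}(z_{n+1})-g^n(z_{n+1})\leq g^{n+1}(z_n)+8^{-n-1}-\inf g^n\leq2\cdot8^{-n}.
\]
So $(z_n)$ converges uniformly to a continuous map $z$. Since $g^n-g$ is $\gamma$-Lipschitz, $g(z_n)\leq g(x)+\gamma\|x-z_n\|+8^{-n}$ for all $x$, and we let $n\to\infty$.
\end{proof}

\section{Proof of the main result}\label{Sec: main}
We prove Theorem \ref{A} in the following quantitative form.

\begin{theorem}\label{Th: osc}
Let $X$ be a Banach space that is not Asplund, $K\subseteq X$ be compact, and $\e\in(0,1)$. Then there is $x\in X$ such that $\osc(x+v)\geq\e$ for every $v\in K$.
\end{theorem}
\begin{proof}
Some separable closed subspace of $X$ contains $K$ and has non-separable dual, so we can assume that $X$ is separable. Pick one subgradient of the norm at each point of a countable dense subset of $X$, and let $E\subseteq X^*$ be the closed span of these functionals. By the definition of $\osc$,
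\begin{equation}\label{eq: dist osc}
\dist(\psi,E)\leq\osc(x)\qquad(x\in X,\ \psi\in\partial\|x\|).
\end{equation}
As $E$ is separable, $E\neq X^*$. By Riesz' lemma there are $\p\in X^*$ and $\gamma>0$ with $\|\p\|<1$ and $\dist(\p,E)>\e+\gamma$. For $\mu\in\mathcal P(K)$ define
\[
g_\mu(x):=\int_K\|x+v\|\,d\mu(v)-\langle\p,x\rangle.
\]
These functions are convex, Lipschitz, and bounded below. By the Arzel\`a--Ascoli theorem, the functions $v\mapsto\|x+v\|-\|x\|$, for $x\in X$, form a relatively compact subset of $C(K)$. A $w^*$-convergent sequence in $\mathcal P(K)$ converges uniformly on this set, so $(g_\mu)$ is a continuous family. Let $z\colon\mathcal P(K)\to X$ be given by Lemma \ref{Lemma: Ekeland} and consider the closed sets
\[
C_v:=\{\mu\in\mathcal P(K)\colon\osc(z(\mu)+v)\geq\e\}\qquad(v\in K).
\]

Let $\mu=\sum_{i=1}^n\mu_i\delta_{v_i}$, with all $\mu_i>0$. The function $g_\mu+\gamma\|\cdot-z(\mu)\|$ attains its minimum at $z(\mu)$. By the sum rule for subdifferentials, there are $\psi_i\in\partial\|z(\mu)+v_i\|$ such that $\|\p-\sum_i\mu_i\psi_i\|\leq\gamma$. Therefore, by \eqref{eq: dist osc},
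\[
\e<\dist\Big(\sum_{i=1}^n\mu_i\psi_i,E\Big)\leq\sum_{i=1}^n\mu_i\osc(z(\mu)+v_i),
\]
whence $\mu\in C_{v_i}$ for some $i$. Lemma \ref{Lemma: KKM} now gives a measure $\mu\in\bigcap_{v\in K}C_v$, and $x:=z(\mu)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is contained in Theorem \ref{Th: osc}. It says that $X$ is Asplund whenever its norm is Fr\'echet differentiable outside a negligible set. This gives (i) and, by Fact \ref{Fact: thin}, also (ii).

Let $Y$ be a subspace as in (iii). Its closure has finite codimension, by Baire's theorem, so we can assume that $Y$ is dense and non-zero. Extend the smooth norm of $Y$ to $X$ by continuity. At every $y\in Y\setminus\{0\}$, the inequalities defining Fr\'echet differentiability pass from increments in $Y$ to increments in $X$. Fact \ref{Fact: codim} concludes the proof.
\end{proof}

\begin{remark}\label{Rmk: convolution}
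Suppose that the exceptional set is Haar null, and choose a witnessing measure $\mu$ with compact support. Then $g(x):=\int\|x+v\|\,d\mu(v)$ is everywhere Fr\'echet differentiable by dominated convergence, hence $C^1$-smooth by convexity. Lemma \ref{Lemma: implicit}, applied to $g(x)+g(-x)$, shows that $X$ even has a $C^1$-smooth norm. For countably many hyperplanes, one can take as $\mu$ the Lebesgue measure on a segment parallel to none of them.
\end{remark}

\section{Higher order smoothness}\label{Sec: higher}
A Banach space has the \emph{PCP} if every non-empty closed bounded subset has non-empty relatively weakly open subsets of arbitrarily small diameter. This property passes to closed subspaces and fails in $c_0$. We write ${\rm cof}(X)$ for the set of closed subspaces of $X$ of finite codimension.

\subsection{A parametric form of the PCP}
In a space with the PCP, every non-empty bounded open convex set has small sections of finite codimension. We show that these can be chosen to depend continuously on finitely many parameters. A partition of unity alone is not enough, since the section through the midpoint of two good points can be large.

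\begin{theorem}\label{Th: PCP}
Let $X$ have the PCP, $T\subseteq\R^N$ be compact, and $(g_t)_{t\in T}$ be a continuous family on $X$. Assume that there is $R>0$ such that $0\in\{g_t<0\}\subseteq RB_X$ for all $t$. Then, for every $\e>0$, there are a continuous $z\colon T\to X$ and $M\in{\rm cof}(X)$ such that, for all $t\in T$,
\[
g_t(z(t))<0\qquad\text{and}\qquad\diam\{h\in M\colon g_t(z(t)+h)<0\}<\e.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{A rank on $RB_X$.} Set $\eta:=\frac{\e}{64(N+1)}$ and $B^0:=RB_X$. If $B^\beta\neq\emptyset$, choose a weakly open set $V_\beta$ such that $V_\beta\cap B^\beta$ is non-empty and has diameter less than $\eta$, and set $B^{\beta+1}:=B^\beta\setminus V_\beta$. At limit ordinals take intersections. The sets $B^\beta$ are closed and eventually empty. Write $\rk x=\beta$ if $x\in B^\beta\setminus B^{\beta+1}$. By the finite intersection property, $\rk$ attains its maximum on every non-empty compact subset of $B^0$.

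\begin{claim}\label{Claim: rank}
Let $C\subseteq B^0$ be compact, with $\rk\leq\alpha$ on $C$. Then there is $M\in{\rm cof}(X)$ such that $\rk(x+h)<\alpha$ whenever $x\in C$, $h\in M$, $\|h\|\geq2\eta$, and $x+h\in B^0$.
\end{claim}

Indeed, take $y\in C$ and set $\beta:=\rk y$. There are $r_y\in(0,\eta)$ and $M_y\in{\rm cof}(X)$ with $y+r_yB_X+M_y\subseteq V_\beta$. If $\|x-y\|<r_y$, $h\in M_y$, and $\|h\|\geq2\eta$, then $x+h\in V_\beta$ and $\|x+h-y\|>\eta$. Hence $x+h\notin B^\beta$. It remains to cover $C$ by finitely many such balls and to intersect the corresponding subspaces.
\smallskip

\textbf{Step 2.} \emph{An extremal map.} Call a continuous $z\colon T\to X$ \emph{admissible} if $g_t(z(t))<0$ for all $t$; for example, $z=0$ is admissible. Given such a map and $M\in{\rm cof}(X)$, define
\[
D_t:=\{h\in X\colon g_t(z(t)+h)<0\},\quad d_M(t):=\diam(D_t\cap M),\quad d(t):=\inf_{M\in{\rm cof}(X)}d_M(t).
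\]
There is $\sigma>0$ with $g_t(z(t))\leq-\sigma$ on $T$. So, for $\theta\in(0,1)$ and $h\in D_t$, convexity gives $g_t(z(t)+\theta h)\leq-(1-\theta)\sigma$. By uniform continuity, for every $\theta\in(0,1)$ there is thus $r>0$ such that
\begin{equation}\label{eq: nested}
\theta D_t\subseteq D_s\qquad\text{whenever }|s-t|<r.
\end{equation}
It follows that $d$ and all the $d_M$ are continuous. In particular, if $d<\e$ on a compact subset of $T$, then a single $M$ satisfies $d_M<\e$ on that subset.

Hence it suffices to find an admissible map for which $d<\e$ on $T$. Towards a contradiction, assume that there is none, and fix an admissible $z$ that minimises the ordinal
\[
\alpha:=\max\{\rk z(t)\colon d(t)\geq\e\}.
\]
On the compact set $\{t\colon z(t)\in B^{\alpha+1}\}$ we have $d<\e$. So there is $\e'\in(\e/2,\e)$ such that $\rk z(t)\leq\alpha$ on $T':=\{d\geq\e'\}$. Fix $M\in{\rm cof}(X)$ that satisfies Claim \ref{Claim: rank} for $C=z(T')$ and such that $d_M<\e$ on $\{d\leq\e'\}$.
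\smallskip

\textbf{Step 3.} \emph{Lowering the rank.} A fine triangulation of $\R^N$ gives a continuous partition of unity $(\lambda_j)_{j=1}^m$ on $T$ such that at most $N+1$ functions are non-zero at each point. By \eqref{eq: nested}, we can also require that $\frac12D_t\subseteq D_s$ whenever $s,t$ lie in the support of the same $\lambda_j$.

We choose vectors $h_j\in M_j$ and subspaces $M=M_1\supseteq M_2\supseteq\dots$ in ${\rm cof}(X)$ by induction. If the support of $\lambda_j$ misses $T'$, let $h_j:=0$. Otherwise, pick $t_j\in T'$ in this support. Since $d(t_j)>\e/2$, there is $h_j\in\frac12D_{t_j}\cap M_j$ with $\|h_j\|\geq\e/8$. In both cases, as in Mazur's construction of basic sequences, choose $M_{j+1}\subseteq M_j$ such that
\[
\|u\|\leq2\|u+v\|\qquad(u\in\spn\{h_1,\dots,h_j\},\ v\in M_{j+1}).
\]
Set $h(t):=\sum_j\lambda_j(t)h_j$. By convexity, $h(t)\in D_t\cap M$ for every $t$. Every partial sum of $h(t)$ has norm at most $2\|h(t)\|$, so $\lambda_j(t)\|h_j\|\leq4\|h(t)\|$ for all $j$. Taking $j$ with $\lambda_j(t)\geq\frac1{N+1}$, we obtain
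\[
\|h(t)\|\geq\frac{\e}{32(N+1)}=2\eta\qquad(t\in T').
\]

The map $\tilde z:=z+h$ is admissible; let $\tilde D_t$ and $\tilde d$ be associated with it. For $t\notin T'$ we have $\tilde D_t\cap M=(D_t\cap M)-h(t)$, whence $\tilde d(t)<\e$. For $t\in T'$, Claim \ref{Claim: rank} gives $\rk\tilde z(t)<\alpha$. This contradicts the minimality of $\alpha$.
\end{proof}

\subsection{Removable singularities}
\begin{proof}[Proof of Theorem \ref{B}]
Let the norm be $C^k$-smooth outside the closed set $S\subseteq\bigcup_jA_j$, where the $A_j$ are thin, and assume that $X$ has no $C^k$-smooth norm. (The LFC case is identical.) We shall contradict Fact \ref{Fact: thin}.
\smallskip

\textbf{Step 1.} \emph{Nested sections.} Given finite sets $L_1,\dots,L_n\subseteq X$, write $I_n:=L_1\times\dots\times L_n$ and let $v_i$ be the sum of the entries of $i\in I_n$. Here $I_0$ is a singleton, whose vector is $0$. For $\mu$ in the simplex $\Delta_n:=\mathcal P(I_n)$ set
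\[
F_\mu(x):=\sum_{i\in I_n}\mu_i\|x+v_i\|,
\]
and let $\pi\colon\Delta_{n+1}\to\Delta_n$ be the marginal map. We construct finite sets $L_n\subseteq2^{-n}B_X$ satisfying \eqref{eq: Ln}, continuous maps $z_n\colon\Delta_n\to X$, subspaces $M_n\in{\rm cof}(X)$, and reals $a_n$ such that, for all $\mu\in\Delta_n$ and $\nu\in\Delta_{n+1}$:
\begin{enumerate}[\upshape(a)]
\item $F_\mu(z_n(\mu))<a_n$,
\item if $h\in M_n$ and $F_\mu(z_n(\mu)+h)<a_n$, then $\|h\|<2^{-n}$,
\item $\|z_{n+1}(\nu)-z_n(\pi\nu)\|<2^{-n}$.
\end{enumerate}

Start with $z_0=0$, $M_0=X$, and $a_0=1$. Given the objects of index $n$, choose $\delta\in(0,2^{-n-1})$ such that $F_\mu(z_n(\mu))<a_n-2\delta$ on $\Delta_n$. Take $L_{n+1}\subseteq\delta B_X$ as in \eqref{eq: Ln} and set $a_{n+1}:=a_n-\delta$. The functions
\[
g_\nu(h):=F_\nu(z_n(\pi\nu)+h)-a_{n+1}\qquad(\nu\in\Delta_{n+1},\ h\in M_n)
\]
form a continuous family on $M_n$. Since $|F_\nu-F_{\pi\nu}|\leq\delta$, we have $g_\nu(0)<0$. For the same reason, (b) shows that $\|h\|<2^{-n}$ whenever $g_\nu(h)<0$. Theorem \ref{Th: PCP}, applied in $M_n$ with $\e=2^{-n-1}$, gives a map $z$ and a subspace $M_{n+1}$. Then $z_{n+1}(\nu):=z_n(\pi\nu)+z(\nu)$ has the required properties.
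\smallskip

\textbf{Step 2.} \emph{Small sections lie near singular points.}

\begin{claim}\label{Claim: singular}
For every $\mu\in\Delta_n$ there is $i\in I_n$ with $\mu_i>0$ and $\dist(z_n(\mu)+v_i,S)\leq2^{1-n}$.
\end{claim}

Suppose not. Write $X=M_n\oplus G$, fix a Euclidean norm $|\cdot|$ on the finite-dimensional space $G$, and define
\[
\Phi(h+u):=F_\mu(z_n(\mu)+h)+F_\mu(z_n(\mu)-h)+|u|^2\qquad(h\in M_n,\ u\in G).
\]
This function is even, convex, and continuous on $X$, and it is $C^k$-smooth on the open set $D:=\{h+u\colon\|h\|<2^{1-n}\}$. By (a), we can pick $a$ with $\Phi(0)<a<2a_n$. If $\Phi(h+u)\leq a$, one of the first two summands is less than $a_n$, so $\|h\|<2^{-n}$ by (b). Thus $\{\Phi\leq a\}$ is closed, bounded, and contained in $D$. Lemma \ref{Lemma: implicit} gives a $C^k$-smooth norm on $X$, against our assumption. This proves the claim.
\smallskip

\textbf{Step 3.} \emph{Conclusion.} By Claim \ref{Claim: singular} and Lemma \ref{Lemma: KKM}, for each $n$ there is $x_n\in z_n(\Delta_n)$ such that
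\[
\dist(x_n+v_i,S)\leq2^{1-n}\qquad\text{for all }i\in I_n.
\]
By (c), for $m\geq n$ the point $x_m$ is within $2^{1-n}$ of the compact set $z_n(\Delta_n)$. So $(x_n)$ is totally bounded and has a cluster point $x$. As $S$ is closed, $x+\sum_nl_n\in S$ for every choice of $l_n\in L_n$. This contradicts Fact \ref{Fact: thin}.
\end{proof}

\begin{corollary}\label{Cor}
Let $X$ be an infinite-dimensional Banach space and $U\subseteq X$ be an open set whose complement is covered by countably many thin sets.
\begin{enumerate}[\upshape(i)]
\item If the norm is LFC on $U$, then $X$ fails the PCP.
\item Assume that $X$ has the PCP, or is a Banach lattice that does not contain $c_0$. If the norm is $C^2$-smooth on $U$, then $X$ is super-reflexive with type $2$. If it is $C^\infty$-smooth on $U$, then $X$ contains $\ell_{2m}$ for some $m\in\N$.
\end{enumerate}
\end{corollary}
\begin{proof}
For spaces with the PCP, combine Theorem \ref{B} with the results of \cite{PWZ,FWZ,De} recalled in the Introduction. A lattice as in (ii) is Asplund by Theorem \ref{A}, so it contains neither $c_0$ nor $\ell_1$. It is therefore reflexive, \cite[Theorem 1.c.5]{LT}, and has the PCP.
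\end{proof}

\section{Smallness in the sense of category}\label{Sec: examples}
We now prove Theorem \ref{C}. Recall that a continuous convex function $f$ is Fr\'echet differentiable at $x$ if and only if $f(x+h)+f(x-h)-2f(x)=o(\|h\|)$.

\subsection{Angle-small sets}
A set $A$ is \emph{$\alpha$-cone meagre} if, for every $x\in A$, there are points $z$ arbitrarily close to $x$ and norm-one functionals $\psi$ such that $A$ misses the cone $\{y\colon\langle\psi,y-z\rangle>\alpha\|y-z\|\}$. A set is \emph{angle-small} if, for every $\alpha\in(0,1)$, it is a countable union of $\alpha$-cone meagre sets. This class does not depend on the equivalent norm.

\begin{proof}[Proof of Theorem \ref{C}(i)]
For finitely supported $x$, set $N_m(x):=0$ when $m$ is beyond the support of $x$ and, by backward recursion,
\[
N_m(x):=|x_m|+\sqrt{x_m^2+N_{m+1}(x)^2}.
\]
By induction, $N_m$ is a seminorm and $\sum_{j\geq m}|x_j|\leq N_m(x)\leq2\sum_{j\geq m}|x_j|$. So these seminorms extend to $\ell_1$, where the recursion remains valid, and $N_1$ is an equivalent norm.

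Let $x\in\ell_1$ have no zero coordinate. Near $x$, $N_1(y)$ is a $C^1$-smooth function of $y_1,\dots,y_m$ and $N_{m+1}(y)$. Its derivative with respect to the last variable, at $x$, is
\[
p_m:=\prod_{j=1}^m\frac{N_{j+1}(x)}{\sqrt{x_j^2+N_{j+1}(x)^2}}.
\]
Hence $N_1(x+h)+N_1(x-h)-2N_1(x)\leq4p_m\|h\|_1+o(\|h\|_1)$, and $N_1$ is Fr\'echet differentiable at $x$ if $p_m\to0$. Given $\alpha\in(0,1)$, this happens whenever $|x_j|>\alpha\sum_{i>j}|x_i|$ for infinitely many $j$. So the exceptional set is covered by the coordinate hyperplanes and the sets
\[
A_n:=\Big\{x\colon|x_j|\leq\alpha\sum_{i>j}|x_i|\text{ for all }j\geq n\Big\}.
\]
Hyperplanes are clearly $\alpha$-cone meagre. For $x\in A_n$ and large $j\geq n$, consider the point $z:=(x_1,\dots,x_{j-1},0,0,\dots)$ and the $j$-th coordinate functional. If $y_j>\alpha\|y-z\|_1$, then $y_j>\alpha\sum_{i>j}|y_i|$, so $y\notin A_n$. Thus $A_n$ is $\alpha$-cone meagre too.
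\end{proof}

\subsection{Baire subspaces}
Here the norm is the one from \cite{H,DHR}; we only need to examine the set where it is smooth.

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Let $F_n$ be the span of the first $n$ vectors of a Marku\v{s}evi\v{c} basis of $X$ and $Y_0:=\bigcup_nF_n$. By \cite[Theorem A and proof of Corollary 3.5]{DHR}, some norm on $X$ is $C^\infty$-smooth and LFC on an open set $U\supseteq Y_0\setminus\{0\}$. By homogeneity, we can take $U$ invariant under non-zero scalars.

A Borel set is \emph{$\Gamma$-null} if its preimage has measure zero under residually many surfaces $[0,1]^\N\to X$. The surfaces are the continuous maps with continuous partial derivatives, with the topology of uniform convergence of the map and of each partial derivative. Those that depend on finitely many variables are dense, \cite{LP}, hence so are the polynomials with coefficients in $Y_0$. After a small translation in $Y_0$, such a polynomial omits $0$. So the surfaces with range in $U$ form a dense open set, and $X\setminus U$ is $\Gamma$-null.

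By compactness, there is $\theta_n\in(0,1)$ such that $U$ contains every unit vector within $\theta_n$ of $F_n$. Fix a free ultrafilter $\mathcal V$ on $\N$ and consider the subspace
\[
Y:=\Big\{x\in X\colon\lim_{\mathcal V}\dist(x,F_n)/\theta_n=0\Big\}.
\]
Then $Y_0\subseteq Y\subseteq U\cup\{0\}$. Non-meagre subspaces are Baire, so it suffices to show that $Y$ meets $\bigcap_jO_j$ for every decreasing sequence $(O_j)$ of dense open sets.

Choose integers $n_1<n_2<\dots$ and open balls $B_j$, with centre $x_j\in F_{n_j}$ and radius $r_j$, such that
\[
\overline{B_j}\subseteq O_j,\qquad\overline{B_{j+2}}\subseteq B_j,\qquad r_j\leq\min_{n\leq n_{j+1}}\theta_n/n.
\]
This is possible if $r_j$ is chosen after $x_{j+1}$ and $n_{j+1}$, and before $x_{j+2}$. The balls of odd index have a common point $x'$, those of even index have a common point $x''$, and both points lie in $\bigcap_jO_j$. If $j$ is odd and $n_j\leq n\leq n_{j+1}$, then $\dist(x',F_n)\leq\theta_n/n$. The same holds for $x''$ when $j$ is even. One of the two unions of intervals belongs to $\mathcal V$, so $x'\in Y$ or $x''\in Y$.
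\end{proof}

\subsection{The James tree space}
The space $JT$ is the completion of the finitely supported functions on the dyadic tree under the norm
\[
\|x\|:=\sup\Big(\sum_i\langle S_i,x\rangle^2\Big)^{1/2}.
\]
The supremum is over finite families of disjoint segments, and $\langle S,x\rangle$ is the sum of $x$ over $S$. We use the following known properties. The space $JT$ does not contain $\ell_1$, and its dual is non-separable and is the closed span of the coordinate functionals and of the branches, \cite{LS}. Moreover, every seminormalised weakly null sequence in $JT$ has a subsequence equivalent to the basis of $\ell_2$, \cite{AI}.

Let $q_m(x)$ be the above supremum over families of at most $m$ segments; then $q_m\leq\|\cdot\|$ and $q_m\leq\sqrt m\,q_1$. Let $P_m$ be the restriction to the first $m$ levels of the tree. Restricting a vector to an interval of levels increases neither its norm nor any $q_m$.

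\begin{lemma}\label{Lemma: flat}
Let $Z\subseteq JT$ be a closed subspace with non-separable dual. Then there is $c>0$ such that, for every $M\in\N$, there are finitely supported vectors $(w_n)_{n\in\N}$ with $\dist(w_n,Z)\to0$ and
\[
P_nw_n=0,\qquad\|w_n\|\leq1,\qquad q_1(w_n)\leq4/\sqrt M,\qquad q_M(w_n)\geq c.
\]
\end{lemma}
\begin{proof}
If $q_1(z-P_nz)\to0$ uniformly on $B_Z$, then the restriction to $Z$ of each branch is in the closed span of the coordinate functionals, and $Z^*$ is separable. So there are $z_n\in B_Z$ with $\inf_nq_1(z_n-P_nz_n)>0$. By Rosenthal's theorem, a subsequence is weakly Cauchy. Differences of sufficiently distant terms form a weakly null sequence in $Z$ on which $q_1$ is bounded below.

By a gliding hump argument, \cite{AI}, and rescaling, we obtain $c>0$ and a weakly null sequence $(h_n)$, supported on successive finite intervals $J_n$ of levels, such that
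\[
\dist(h_n,Z)\to0,\qquad q_1(h_n)\geq c,\qquad\Big\|\sum_{n\in A}h_n\Big\|\leq\sqrt{|A|}\quad\text{for all finite }A.
\]

Fix $M$. The next selection is a standard argument in $JT$. Call a branch $B$ \emph{$n$-heavy} if $|\langle B,h_n\rangle|>1/M$. Since $\|h_n\|\leq1$, at most $M^2$ nodes of the first level of $J_n$ lie on $n$-heavy branches. Choose one branch through each such node. Along a subsequence, the number of chosen branches is constant and they converge to branches $B_1,\dots,B_r$. For fixed $n$ and all large $n'$, every $n'$-heavy branch therefore agrees on $J_n$ with some $B_i$. On the other hand, no $B_i$ is $n$-heavy for large $n$, because $(h_n)$ is weakly null. Hence, along a further subsequence, no branch is heavy for two indices.

Let $A$ consist of $M$ indices from this subsequence and set $w:=M^{-1/2}\sum_{n\in A}h_n$. Then $\|w\|\leq1$ and $q_M(w)\geq c$. A segment $S$ crosses at most two of the intervals $J_n$ partially. On those that it crosses entirely, it agrees with any branch containing it. Thus $|\langle S,\sum_{n\in A}h_n\rangle|\leq2+1+M\cdot\frac1M=4$. Letting $\min A\to\infty$ yields the desired sequence.
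\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(iii)]
With each finite sequence $\mathbf m=(m_0,\dots,m_l)$ of integers $1\leq m_0\leq\dots\leq m_l$ we associate the seminorm
\[
e_{\mathbf m}(x):=\|P_{m_0}x\|+\sum_{i=1}^l2^{-i}q_{m_{i-1}}\big((P_{m_i}-P_{m_{i-1}})x\big).
\]
Let $f$ be the supremum of all these seminorms, and $f_j$ be the supremum of those with $l=j$. Then $\|\cdot\|=f_0\leq f_1\leq\dots\leq f\leq2\|\cdot\|$. We show that $f$ is the desired norm.

Observe that $e_{\mathbf m}(y)\leq f_j(y)+\|y-P_my\|$ if $l\leq j$, or if $l>j$ and $m_j>m$. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $g\in\{f,f_{j+1}\}$ and $g(x)>f_j(x)$, then there is $m$ such that, near $x$, the supremum defining $g$ can be restricted to the sequences with $l>j$ and $m_j\leq m$.
\end{itemize}

Fix a closed subspace $Z$. If $Z^*$ is separable, $Z$ is Asplund and there is nothing to prove. Otherwise, recall that $f|_Z$ is G\^ateaux differentiable on a dense $G_\delta$ set, by Mazur's theorem. So it suffices to prove the next two claims.

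\begin{claim}
If $f|_Z$ is G\^ateaux differentiable at $x$ and $f(x)>f_j(x)$ for all $j$, then $f|_Z$ is Fr\'echet differentiable at $x$.
\end{claim}

Fix $j$ and take $m$ from $(*)$. For $y,y'$ near $x$ we have
\[
|f(y)-f(y')|\leq2\|P_m(y-y')\|+2^{-j}\|y-y'\|.
\]
Since $P_m$ has finite rank, there is a finite set $H\subseteq B_Z$ such that every $h\in B_Z$ satisfies $\|P_m(h-h')\|\leq2^{-j}$ for some $h'\in H$. Differentiability in the directions from $H$ then gives, uniformly in $h\in B_Z$,
\[
f(x+sh)+f(x-sh)-2f(x)\leq8\cdot2^{-j}s+o(s)\qquad(s\to0^+).
\]
As $j$ is arbitrary, the claim follows.

\begin{claim}
For every $j$, the open set $\{f>f_j\}\cap Z$ is dense in $Z$.
\end{claim}

Otherwise, let $j$ be the least index such that $f=f_j$ on a non-empty open subset $V$ of $Z$. Pick a non-zero $z\in V$; if $j\geq1$, by minimality we can require $f_j(z)>f_{j-1}(z)$. Let $s>0$ be so small that $z+2sB_Z\subseteq V$. Take $c$ from Lemma \ref{Lemma: flat} and, given $M$, the corresponding sequence $(w_n)$.

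In computing $f_j(P_nz)$ it suffices to consider sequences with $m_j=n$. Appending a large $m_{j+1}$ to them, we get
\[
f(P_nz+sw_n)\geq f_j(P_nz)+2^{-j-1}s\,q_n(w_n).
\]
Now $q_n(w_n)\geq c$ for $n\geq M$, $P_nz\to z$, $\dist(w_n,Z)\to0$, and $f=f_j$ on $V$. Therefore
\begin{equation}\label{eq: lower}
\liminf_nf_j(z+sw_n)\geq f_j(z)+2^{-j-1}cs.
\end{equation}

Suppose that $j\geq1$. By $(*)$ there is $m$ such that, near $z$, only sequences with $m_{j-1}\leq m$ matter for $f_j$. For these and for $n\geq m$, we have $e_{\mathbf m}(w_n)\leq q_m(w_n)$. Hence, if $s$ is small enough (independently of $M$),
\[
f_j(z+sw_n)\leq f_j(z)+4s\sqrt{m/M}\qquad(n\geq m).
\]
This contradicts \eqref{eq: lower} for large $M$.

Suppose finally that $j=0$, and let $m\in\N$. In a family of disjoint segments, at most $2^m$ meet the first $m$ levels. So $\|P_mz+sw_n\|^2\leq(\|z\|+s\,q_{2^m}(w_n))^2+s^2$, whence
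\[
\|z+sw_n\|\leq\|z\|+\frac{s^2}{2\|z\|}+\|z-P_mz\|+4s\sqrt{2^m/M}.
\]
Choosing first $s$ small, then $m$ large, and then $M$ large, we again contradict \eqref{eq: lower}. This proves the second claim and the theorem.
\end{proof}

\end{document}
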